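\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\sU{\mathscr U}\def\BH{\mathbf H}
\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\cA{\mathcal A}\def\cS{\mathcal S}\def\e{\varepsilon}\def\f{\varphi}
\def\Var{\operatorname{Var}}\def\conv{\operatorname{conv}}

\begin{document}

\title{\bf Time-Inconsistent Control of Forward-Backward Stochastic Differential Equations: A Folk Theorem and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
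\maketitle

\noindent{\bf Abstract.}
We study time-inconsistent control of a forward-backward stochastic differential equation (FBSDE, for short) on a finite horizon, for a controller who remembers the actions already taken. Suppose that the control can move all components of the backward state near the terminal time, and that the cost penalizes their volatility without bound, as a mean-variance criterion does. We prove that \emph{every} admissible control is then played, up to any prescribed time before the horizon, by a time-consistent equilibrium strategy. In particular, equilibria exist on every horizon, with controlled and possibly degenerate diffusion, and their costs come arbitrarily close to the precommitted optimum. A deviation of length $\e$ gains less than any power of $\e$, uniformly over histories and locally uniformly in time. Without the volatility condition, what can be sustained is governed by a minmax Hamiltonian. Strictly individually rational feedbacks are sustainable, and when the volatility penalty is bounded all equilibria are dominated by a time-consistent problem. An example shows that these two criteria meet. The results are applied to mean-variance models and to a social planner with heterogeneous beliefs or discount rates.

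\medskip
\noindent{\bf Keywords.} Time-inconsistent control, forward-backward stochastic differential equation, equilibrium strategy, folk theorem, precommitment, mean-variance model.

\medskip
\noindent{\bf AMS subject classifications.} 93E20, 49N70, 60H10, 91A25, 91G10.

\section{Introduction}

Fix a horizon $T>0$ and a complete probability space carrying a $d$-dimensional Brownian motion $W$, with augmented filtration $\{\mathcal F_t\}$. Write $\E_t=\E[\,\cdot\,|\mathcal F_t]$. Let $U\subset\R^l$ be compact and convex, and let $\sU$ be the set of progressively measurable $U$-valued processes on $[0,T]$, identified up to null sets. A control $u\in\sU$ determines a state $(X^u,Y^u,Z^u)$ in $\R^n\times\R^m\times\R^{m\times d}$ through
\begin{equation}\label{state}
\left\{\begin{aligned}
&dX(s)=b(s,X,u)\,ds+\sigma(s,X,u)\,dW(s),&&X(0)=x_0,\\
&dY(s)=-g(s,X,u,Y,Z)\,ds+Z\,dW(s),&&Y(T)=h(X(T)).
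\end{aligned}\right.
\end{equation}
The controller at time $t$, called \emph{self $t$}, has the cost
\begin{equation}\label{cost}
J(t;u)=\f(t,X^u(t),Y^u(t)).
\end{equation}

\noindent{\bf Problem (N).} At each time $t$, minimize $J(t;u)$ over the part of $u$ that lies in the future.

\medskip
This is the problem of Wang--Yong--Zhou \cite{WYZ}, in the case where finitely many backward components determine the cost. Running and terminal costs are included by listing their conditional expectation as the first component of $Y$. The formulation covers mean-variance criteria, state-dependent weights and finite mixtures of discount rates.

Problem (N) is time-inconsistent: later selves do not wish to continue the control that is optimal for self $0$. Two kinds of solution have therefore been studied separately. A \emph{precommitted} control minimizes $J(0;\cdot)$ and disregards the later selves \cite{Peng,ZL}. An \emph{equilibrium strategy} is one from which no self wishes to deviate for a short time \cite{EL,Yong,BKM,WYZ}. It is normally sought as a state feedback, through an equilibrium Hamilton--Jacobi--Bellman (HJB, for short) equation. The two can be far apart. For a Black--Scholes investor with Sharpe ratio $\varrho$ and risk aversion $\gamma$, the mean-variance gain is $(e^{\varrho^2T}-1)/(2\gamma)$ under precommitment \cite{ZL}, but only $\varrho^2T/(2\gamma)$ under the feedback equilibrium \cite{BC}.

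The question raised by Strotz \cite{Strotz} was to find the best plan among those that will actually be followed. To answer it one must know which plans can be followed, and a feedback strategy forgets something that the controller knows, namely the actions already taken. In discrete time with a finite horizon and unique minimizers, backward induction shows that this memory is useless. We show that in continuous time it can remove the whole loss.

Call a control \emph{sustainable} if, for each $T'<T$, it is played on $[0,T']$ by an equilibrium strategy with memory. The precise definitions are in Section \ref{sec:main}.

\begin{example}\label{ex}
Let $d=1$, $U=[-1,1]$, $dA=u\,ds+dW$, and
$$J(t;u)=\E_t\int_t^T|u(s)|^2ds+\frac\gamma2\Var_t[A(T)].$$
For every $\gamma\in\R$, the equilibrium HJB equation gives $u=0$. In Section \ref{sec:MV} we show the following.
\begin{itemize}
\item If $\gamma=0$, only $u=0$ is sustainable.
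\item If $\gamma<0$, a constant control $a$ is sustainable when $a^2<|\gamma|/2$, and is not when $a^2>|\gamma|/2$.
\item If $\gamma>0$, however small, every control is sustainable.
\end{itemize}
\end{example}

The last case works as follows. A self who disobeys on $[t,t+\e]$ gains $O(\e)$. The later selves respond by shifting the conditional mean of $A(T)$ by about $\zeta\,(W(t+\e)-W(t))$, while keeping their own cost almost unchanged. They know the shift, so it is no risk to them. For the deviator it is an additional variance of order $\zeta^2\e$, which outweighs the gain when $\zeta$ is large. Thus the punishment need not hurt those who carry it out, and need not be backed by a harsher one. The difficulty is to arrange this after every history, with bounded controls and before a fixed terminal time.

Our main results are the following.
\begin{enumerate}[(i)]
\item Under a full-dimensionality condition at time $T$ and a volatility condition on the cost, every control is sustainable (Theorem \ref{thm:folk}). Hence equilibria exist and the infimum of their costs is the precommitted value. We assume no ellipticity, no convexity of the cost and no solvability of an HJB equation.
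\item Without the volatility condition, every smooth feedback that does strictly better than a minmax Hamiltonian is sustainable (Theorem \ref{thm:IR}).
\item If the volatility penalty is bounded, every equilibrium is at least as good as the value of an associated time-consistent problem (Theorem \ref{thm:ceiling}). In particular, for a classical time-consistent problem all equilibria are optimal, so (i) does not come from an overly weak definition.
\item Mean-variance investors, and planners facing heterogeneous beliefs, fall under (i). Heterogeneous discounting falls under (iii). Even there, under a non-degeneracy condition, the feedback equilibrium is strictly worse for all selves than a continuum of other equilibria (Proposition \ref{prop:pareto}).
\end{enumerate}

Section \ref{sec:main} states these results and Section \ref{sec:comp} relates them to earlier work. Section \ref{sec:app} contains the applications. A verification theorem is proved in Section \ref{sec:ver}, and the equilibria are constructed in Section \ref{sec:proofs}.

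\section{The Main Results}\label{sec:main}

\subsection{Preliminaries: Notation and Feynman--Kac Formula}

We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. Gradients are rows, and $z^j$ is the $j$-th column of $z$. We split $y=(y_1,y')\in\R\times\R^{m-1}$, and split the rows of a matrix in the same way. The letter $K$ denotes constants that do not depend on the control.

\medskip
\noindent{\bf(H1)} The functions $b,\sigma,h$ are in $C_b^\infty$. The functions $g,\f$ are smooth, and are bounded with all derivatives on every set on which $(y,z)$ is bounded. For some $L>0$,
$$|g_y|+|g_z|\le L,\qquad |g_x|+|g_u|\le L(1+|y|+|z|),\qquad \f_{y_1}\ge 1/L.$$

Under (H1), equation \eqref{state} is uniquely solvable, and all moments of $\int_0^T|Z^u|^2ds$ are bounded uniformly in $u$. The conditional a priori estimate for backward stochastic differential equations (BSDEs, for short), applied to $Y^u-h(X^u)$, gives a constant $K_0$ with
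\begin{equation}\label{K0}
|Y^u(s)-h(X^u(s))|\le K_0(T-s).
\end{equation}
Consequently, if $u=\tilde u$ on $[0,T']$, then
\begin{equation}\label{tail}
|J(t;u)-J(t;\tilde u)|\le K(T-T'),\qquad t\le T'.
\end{equation}

Let $\cL^u\phi=\phi_xb+\frac12\operatorname{tr}(\sigma\sigma^\top\phi_{xx})$, acting componentwise. For an $\R^m$-valued function $\Theta(s,x)$, put
$$\BH^\Theta(s,x,u)=\Theta_s+\cL^u\Theta+g(s,x,u,\Theta,\Theta_x\sigma(s,x,u)),\qquad \BH_T(x,u)=\BH^h(T,x,u).$$

\begin{lemma}\label{lem:FK}
Let {\rm(H1)} hold. Let $T'\le T$, $\bar h\in C_b^\infty(\R^n;\R^m)$ and $\alpha\in C_b^\infty([0,T]\times\R^n;U)$. The equation
$$\BH^\Theta(s,x,\alpha(s,x))=0,\qquad\Theta(T',\cdot)=\bar h$$
has a solution $\Theta\in C_b^\infty([0,T']\times\R^n)$, whose derivatives are bounded in terms of the bounds for the data, independently of $T'$. Under the feedback $\alpha$ and the terminal condition $\bar h(X(T'))$, one has $Y=\Theta(s,X)$ and $Z=\Theta_x\sigma$. We call $\Theta$ the \emph{value} of $\alpha$.
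\end{lemma}

\begin{proof}
Replace $(y,z)$ in $g$ by smooth, bounded, $1$-Lipschitz truncations that fix a large ball. The closed-loop coefficients are then in $C_b^\infty$. For such data, Pardoux--Peng \cite{PP} proved that $\Theta(t,x)=Y^{t,x}(t)$ is a $C^{1,2}$ solution, that the representation holds, and that the BSDE can be differentiated in $x$.

The bounds for $Y$ and for the moments of $\int|Z|^2ds$ do not depend on the truncation. The derivative $\partial_xY$ solves a linear BSDE with bounded coefficients and free term at most $K(1+|Z|)|\partial_xX|$. So $\Theta_x$, and hence $Z$, is bounded independently of the truncation. The truncation is therefore inactive.

For $k\ge2$, the derivative $\partial_x^kY$ solves a linear BSDE with the same coefficients. Its free term is a polynomial, with bounded coefficients, in the derivatives of $X$ and the lower-order derivatives of $(Y,Z)$, of degree at most two in $\partial_x^{k-1}Z$. By induction, $\int|\partial_x^{k-1}Z|^2ds$ has bounded moments. So do the suprema of the other factors, since $Z=\Theta_x\sigma$. This bounds $\partial_x^k\Theta$. Time derivatives are bounded through the equation.
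\end{proof}

\subsection{Equilibrium Strategies with Recall}

\begin{definition}\label{def:strategy}
A map $\Psi:\sU\to\sU$ is a \emph{strategy} if it has the following two properties.
\begin{enumerate}[(i)]
\item If two controls agree up to a stopping time, then so do their images.
\item For every $t\in[0,T)$ and $v\in\sU$, there is exactly one $u\in\sU$ with $u=v$ on $[0,t)$ and $u=\Psi[u]$ on $[t,T]$. It is denoted by $v\oplus_t\Psi$.
\end{enumerate}
The control $v\oplus_0\Psi$, which does not depend on $v$, is the \emph{play} of $\Psi$.
\end{definition}

Thus $\Psi[u](s)$ is the action recommended at time $s$, given the noise and the actions before $s$. A Lipschitz feedback $\alpha$ defines the strategy $\Psi[u](s)=\alpha(s,X^u(s))$.

\begin{definition}\label{def:eq}
A strategy $\Psi$ is an \emph{equilibrium} if, for each $S<T$, there is a deterministic function $\omega_S$ with $\omega_S(0+)=0$ such that
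\begin{equation}\label{eq}
J(t;v\oplus_{t+\e}\Psi)\ge J(t;v\oplus_t\Psi)-\e\,\omega_S(\e)\quad\text{a.s.}
\end{equation}
for all $v\in\sU$ and $0\le t<t+\e\le S$. A control is \emph{sustainable} if, for each $T'<T$, it agrees on $[0,T']$ with the play of some equilibrium.
\end{definition}

In \eqref{eq}, the control $v$ describes both an arbitrary history on $[0,t)$ and an arbitrary adapted deviation on $[t,t+\e)$. The inequality implies the usual spike condition of \cite{BKM,WYZ} at every $t<T$. It asks for more, since it holds after every history and with one modulus.

\subsection{The Folk Theorem}

For a smooth function $F(s,x,y)$, define
\begin{equation}\label{GF}
\cG^F(s,x,u,y,z)=F_yg-F_s-F_xb-\frac12\sum_{j=1}^dD^2_{(x,y)}F\big[(\sigma^j,z^j),(\sigma^j,z^j)\big],
\end{equation}
and put $\cG=\cG^\f$. By It\^o's formula, $\cG$ is the generator of the cost:
\begin{equation}\label{dJ}
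dJ(s;u)=-\cG(s,X,u,Y,Z)\,ds+(\f_x\sigma+\f_yZ)\,dW(s).
\end{equation}
Call $\zeta\in\R^{m\times d}$ \emph{lateral} at $(s,x,y)$ if $\f_y(s,x,y)\zeta=0$. Adding a lateral $\zeta$ to $Z$ does not change the volatility of the cost.

\medskip
\noindent{\bf(H2)} There is $\delta>0$ such that, for every $x$, the convex hull of $\BH_T(x,U)$ contains a ball of radius $\delta$ in $\R^m$.

\medskip
\noindent{\bf(H3)} For every $C>0$ there is $N>0$ with the following property. For all $(s,x,u)$ and $|y|+|z|\le C$, some lateral $\zeta$ with $|\zeta|\le N$ satisfies
$$\cG(s,x,u,y,z+\zeta)\ge\cG(s,x,u,y,z)+C.$$

\begin{theorem}\label{thm:folk}
Let {\rm(H1)--(H3)} hold. Then every $u^*\in\sU$ is sustainable. Moreover, the equilibria can be chosen so that $\omega_S(\e)\le K_{S,q}\,\e^q$ for all $S<T$ and $q\ge1$.
\end{theorem}

Together with \eqref{tail}, this gives the following.

\begin{corollary}\label{cor}
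Let {\rm(H1)--(H3)} hold. Then equilibria exist, their plays are dense in $\sU$ for the $L^2$ norm, and
$$\inf\big\{J(0;\bar u)\bigm|\bar u\text{ is the play of an equilibrium}\big\}=\inf_{u\in\sU}J(0;u).$$
Any precommitted optimal control is played by an equilibrium up to any given time $T'<T$.
\end{corollary}

\begin{remark}\label{rem:H3}
Both conditions are checked directly on the data. Here are two situations in which (H3) holds.
\begin{enumerate}[(a)]
\item \emph{Aversion to lotteries.} Suppose that at each $(s,x,y)$ there is a unit vector $e$ with $\f_ye=0$ and $\f_{yy}[e,e]\le-c$, where $c>0$ is uniform for bounded $y$. Taking $\zeta^1=Ne$ and the other columns zero raises $\cG$ by at least $cN^2/2-KN$.
\item \emph{Coupling through $Z$, or state-dependent weights.} Let $\f=\lambda(s,x)y$, and let $g$ be affine in $z$, with $g_{z^j}=B_j(s,x,u)$. The increment of $\cG$ is $\sum_j(\lambda B_j-\partial_{\sigma^j}\lambda)\zeta^j$, where $\partial_{\sigma^j}$ is the $x$-derivative in the direction $\sigma^j$. So (H3) holds exactly when $\max_j\operatorname{dist}(\lambda B_j-\partial_{\sigma^j}\lambda,\R\lambda)$ is bounded away from zero.
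\end{enumerate}
\end{remark}

\subsection{Individual Rationality}

Let $\alpha\in C_b^\infty([0,T]\times\R^n;U)$ have the value $\Theta$, with $\Theta(T,\cdot)=h$, and let $V=\f(s,x,\Theta)$. By \eqref{GF},
\begin{equation}\label{identity}
V_s+\cL^uV+\cG(s,x,u,\Theta,\Theta_x\sigma)=\f_y\BH^\Theta(s,x,u).
\end{equation}
For the cost \eqref{cost}, the equilibrium HJB equation of \cite{WYZ} says that \eqref{identity} is nonnegative for all $u$. With recall, the later selves can also choose a lateral volatility. We call $\alpha$ \emph{strictly individually rational} if, for some $N$,
\begin{equation}\label{IR}
\inf_{(s,x)}\ \min_{u\in U}\ \max_{|\zeta|\le N,\ \f_y\zeta=0}\Big\{V_s+\cL^uV+\cG(s,x,u,\Theta,\Theta_x\sigma+\zeta)\Big\}>0.
\end{equation}
Assumption (H3) says that this minmax becomes infinite as $N\to\infty$.

\begin{theorem}\label{thm:IR}
Let {\rm(H1)--(H2)} hold. The control generated by a strictly individually rational feedback is sustainable, with the same bound on $\omega_S$ as in Theorem \ref{thm:folk}.
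\end{theorem}

In the other direction, a finite minmax restricts all equilibria.

\begin{theorem}\label{thm:ceiling}
Let {\rm(H1)} hold. Let $\bar g(s,x,u,y^0,z^0)$ be real-valued, measurable, uniformly Lipschitz in $(y^0,z^0)\in\R\times\R^{1\times d}$, and bounded at $(y^0,z^0)=0$. Suppose that
\begin{equation}\label{dom}
\cG(s,x,u,y,z)\le\bar g(s,x,u,\f,\f_x\sigma+\f_yz)\qquad\text{whenever }|y-h(x)|\le K_0(T-s).
\end{equation}
Let $\bar J(\cdot\,;v)$ solve the scalar BSDE with generator $\bar g(s,X^v,v,\cdot,\cdot)$ and terminal value $J(T;v)$. Then every equilibrium satisfies
$$J(t;v\oplus_t\Psi)\le\bar J(t;v),\qquad t<T,\quad v\in\sU.$$
Hence every sustainable $u^*$ satisfies $J(t;u^*)\le\bar J(t;v)$ for all $v$ that agree with $u^*$ on $[0,t)$.
\end{theorem}

For $m=1$ and $\f=y$ we may take $\bar g=g$. In that case the play of every equilibrium is optimal at all times.

\begin{remark}
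The interval $[T',T]$ is used to reward and punish, and the constants $K_{S,q}$ depend on $T'$ and $u^*$. Like the usual definition, \eqref{eq} does not protect against a coalition of selves of fixed positive duration. We do not treat the general Volterra costs of \cite{WYZ}, which amount to $m=\infty$. When (H3) fails, Theorems \ref{thm:IR} and \ref{thm:ceiling} give a sufficient and a necessary condition. They match in Example \ref{ex}, but we do not claim that they always do.
\end{remark}

\section{Comparisons with the Existing Results}\label{sec:comp}

\subsection{Comparison with Wang--Yong--Zhou \cite{WYZ} and L\"u--Ma--Wang \cite{LMW}}

In \cite{WYZ}, an equilibrium is obtained from a classical solution of the equilibrium HJB equation, which is solved when the diffusion is uncontrolled and non-degenerate. For costs that depend on the initial time, \cite{LMW} solves the equation globally with a controlled, uniformly elliptic diffusion, and proves uniqueness among H\"older feedbacks. Both need a unique and regular minimizer of the Hamiltonian.

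If $\Theta$ has bounded derivatives and solves the equilibrium HJB equation for \eqref{cost} with a Lipschitz feedback, then that feedback is an equilibrium in the sense of Definition \ref{def:eq}. This is Theorem \ref{thm:ver} below with $\cY=\Theta(s,X)$ and $\ell=\BH^\Theta$. Theorem \ref{thm:folk} gives existence without those assumptions, in the larger class of strategies. It also shows that the uniqueness of the feedback equilibrium, and its loss relative to the optimum, come from the restriction to feedbacks.

\subsection{Comparison with Hern\'andez--Possama\"i \cite{HP} and Karnam--Ma--Zhang \cite{KMZ}}

The idea of requiring the equilibrium inequality uniformly comes from \cite{HP}; our version is uniform on compact subintervals of $[0,T)$. Uniqueness is proved there for drift control, with actions that are functionals of the state path. In that weak formulation a change of drift cannot be detected from the path. Here the controller knows the past actions.

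In \cite{KMZ}, the optimal control is made time-consistent by changing the criterion of the later selves. B\"auerle--Ja\'skiewicz \cite{BJ} achieve this for the mean-variance problem by passing to a population version. In Theorem \ref{thm:folk}, every self keeps the original criterion \eqref{cost}.

\subsection{Comparison with Folk Theorems for Repeated Games}

Several ingredients of our construction come from game theory. Conditions (H2) and \eqref{IR} are analogues of full dimensionality and individual rationality in Fudenberg--Maskin \cite{FM}. Rewards in a final phase are used by Beno\^it--Krishna \cite{BK}. Promised continuation values are the tool of Abreu--Pearce--Stacchetti \cite{APS} and, in continuous time, of Sannikov \cite{San}. It is also known that backward induction can fail for approximate equilibria \cite{Radner} and in continuous time \cite{BM}. History-dependent equilibria under time-inconsistency are studied, in discrete time and mainly on an infinite horizon, in \cite{CK,Laibson,CPS,BRY}.

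Our setting has a fixed finite horizon and no patience parameter, and the last selves may have a unique optimal action. The new ingredient is punishment by lateral volatility, which can make the minmax infinite although all costs are bounded. Theorem \ref{thm:ceiling} shows that continuous time alone does not give a folk theorem.

\section{Applications}\label{sec:app}

\subsection{Mean-Variance Models}\label{sec:MV}

Let $dA=b^A(X,u)\,ds+\sigma^A(X,u)\,dW$ be a scalar process, let $b^A,\sigma^A,f\in C_b^\infty$, and consider
$$J(t;u)=\E_t\int_t^Tf(X,u)\,ds+\frac\gamma2\Var_t[A(T)].$$
Put
$$Y_1(t)=\E_t\Big[\int_t^Tf\,ds+\frac\gamma2(A(T)-A(t))^2\Big],\qquad Y_2(t)=\E_t[A(T)-A(t)].$$
By It\^o's formula, this is Problem (N) with $h=0$ and
$$g_1=f+\gamma\big(b^Ay_2+\sigma^Az_2^\top\big)+\frac\gamma2|\sigma^A|^2,\qquad g_2=b^A,\qquad\f=y_1-\frac\gamma2y_2^2.$$
Assumption (H1) holds, and
\begin{equation}\label{MV}
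\cG=f+\frac\gamma2|\sigma^A+z_2|^2,\qquad\BH_T=\Big(f+\frac\gamma2|\sigma^A|^2,\ b^A\Big).
\end{equation}
The row $\zeta_2$ of a lateral matrix is arbitrary, so (H3) holds if and only if $\gamma>0$.

For portfolio selection, let $A$ be the discounted wealth and $X$ a factor process. Take $b^A=u^\top\mu(X)$, $\sigma^A=u^\top\Sigma(X)$ and $f=-b^A$. Then $J(t;u)=A(t)-\E_t[A(T)]+\frac\gamma2\Var_t[A(T)]$.

\begin{corollary}
Let $\gamma>0$ and let $U$ have nonempty interior. Suppose that $|\mu|\ge c$ and $\Sigma\Sigma^\top\ge cI$ for some $c>0$. Then every portfolio in $\sU$ is sustainable.
\end{corollary}

\begin{proof}
Take three equally spaced points of $U$ on the line through a fixed interior point in the direction $\mu(x)$. By \eqref{MV}, their images under $\BH_T$ span a triangle of bounded diameter whose area is bounded below. So (H2) holds, and Theorem \ref{thm:folk} applies.
\end{proof}

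In the Black--Scholes model, truncations of the unconstrained optimal portfolio converge to it in $L^2$. Hence, for $U=[-N,N]$ with $N$ large, there are equilibria whose gain is arbitrarily close to $(e^{\varrho^2T}-1)/(2\gamma)$. The gain of the feedback equilibrium is only linear in $T$.

\medskip
\noindent\emph{Details of Example \ref{ex}.} Here $\cG=u^2+\frac\gamma2(1+z_2)^2$ and $\BH_T=(u^2+\gamma/2,u)$, so (H2) holds. For $\gamma>0$, Theorem \ref{thm:folk} applies. For $\gamma\le0$, Theorem \ref{thm:ceiling} with $\bar g=u^2$ gives $J(0;u^*)\le0$ for every sustainable $u^*$. If $\gamma=0$, this forces $u^*=0$. A constant control $a$ has $V=(a^2+\gamma/2)(T-s)$, so it is not sustainable if $a^2>|\gamma|/2$. If $a^2<|\gamma|/2$, then \eqref{IR} holds with $\zeta_2=-1$, and Theorem \ref{thm:IR} applies.

\subsection{Social Planner Problems}

Let a planner add the costs of two agents, with discount rates $\lambda_i$ and belief drifts $\mu_i\in\R^d$:
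$$g_i=f_i(s,x,u)-\lambda_iy_i+z_i\mu_i,\qquad f_i\in C_b^\infty,\qquad\f=y_1+y_2.$$
If $\mu_1\ne\mu_2$, then (H3) holds by Remark \ref{rem:H3}(b). So, under (H2), any disagreement in beliefs makes every plan sustainable.

Now let $\mu_1=\mu_2=0$. On the set in \eqref{dom}, $\cG$ differs from $\sum_i(f_i-\lambda_ih_i)$ by at most $K(T-s)$. By Theorem \ref{thm:ceiling}, every sustainable control is within $K(T-t)^2$ of optimal for self $t$. Under (H2), some controls lose an amount of order $T-t$. The conclusion of Theorem \ref{thm:folk} therefore fails for pure discounting. Recall nevertheless helps every self.

\begin{proposition}\label{prop:pareto}
Let $\mu_1=\mu_2=0$ and $\lambda_1<\lambda_2$. Let $\bar\alpha\in C_b^\infty$ be a feedback whose value $\Theta$ satisfies the equilibrium HJB condition $\BH_1^\Theta+\BH_2^\Theta\ge0$. Suppose that $\bar\alpha$ stays at a positive distance from $\R^l\setminus U$, and that $e(s,x)=\partial_u\BH_1^\Theta(s,x,\bar\alpha(s,x))^\top$ satisfies $\inf|e|>0$. Then, for all small $r>0$, the feedback
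$$\alpha^r=\bar\alpha-r(T-s)e$$
generates the play of an equilibrium on all of $[0,T]$. Its cost is strictly less than that of $\bar\alpha$ at every $(t,x)$ with $t<T$.
\end{proposition}

\section{Verification Theorem}\label{sec:ver}

To each history $u$ we attach a \emph{promise} $\cY=\cY^u$, which is the backward state that results if all later selves obey. It solves
\begin{equation}\label{promise}
d\cY(s)=\big[-g(s,X^u,u,\cY,\cZ)+\ell\big]ds+\cZ\,dW(s).
\end{equation}
The term $\ell$ is the revision of the promise caused by disobedience.

\begin{theorem}\label{thm:ver}
Let {\rm(H1)} hold and let $\Psi$ be a strategy. Suppose that for every $u\in\sU$ there is an adapted solution $(\cY,\cZ,\ell)$ of \eqref{promise} on $[0,T)$, with $\cZ$ square integrable and $\cY(T-)=h(X^u(T))$. Assume the following, with constants independent of $u$.
\begin{enumerate}[\rm(a)]
\item $\cY$ is bounded, $\cY(t)$ depends on $u$ only through $u|_{[0,t)}$, and $\ell$ is bounded on $[0,S]$ for each $S<T$.
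\item $\ell=0$ on $\{u=\Psi[u]\}$, and $\f_y(s,X^u,\cY)\ell\ge0$ everywhere.
\item There are a constant $\e_1>0$ and a stopping time $\theta=\theta^u$ such that $\cZ$ is bounded on $(\theta,T)$ and, on $\{\theta>0\}$, $\ell=0$ up to time $\theta+\e_1$.
\end{enumerate}
Then $\Psi$ is an equilibrium, with $\omega_S(\e)=K_S\sqrt\e$. If in addition $\f_y\ell\ge c_S|\ell|$ on $[0,S]$ with $c_S>0$, then one can take $\omega_S(\e)\le K_{S,q}\,\e^q$ for every $q\geq 1$.
\end{theorem}

\begin{proof}
Since $J$ is bounded, we may assume $\e\le\e_1$. Let $u=v\oplus_{t+\e}\Psi$. By (b) and uniqueness for BSDEs, the promise equals the backward state from any time on at which the strategy is followed. With (a), this gives
$$Y^u=\cY^u\ \text{ on }[t+\e,T],\qquad Y^{v\oplus_t\Psi}(t)=\cY^u(t).$$
Subtract \eqref{promise} from \eqref{state} and linearize $g$. For $\Delta=Y^u(t)-\cY^u(t)$ we obtain
$$\Delta=\E_t\int_t^{t+\e}\Gamma(s)\ell(s)\,ds,\qquad d\Gamma=\Gamma\Big(B_0\,ds+\sum_jB_j\,dW^j\Big),\quad\Gamma(t)=I,$$
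with bounded matrices $B_j$. In particular, $|\Delta|\le K_S\e$.

Let $\pi=\int_0^1\f_y(t,X^u(t),\cY(t)+a\Delta)\,da$, which is $\mathcal F_t$-measurable, and let $E(s)=\pi\Gamma(s)-\f_y(s,X^u(s),\cY(s))$. Then
\begin{equation}\label{gain}
J(t;u)-J(t;v\oplus_t\Psi)=\pi\Delta=\E_t\int_t^{t+\e}\big(\f_y\ell+E\ell\big)\,ds.
\end{equation}
On $\{t<\theta\}$ the integrand vanishes, by (c). On $\{t\ge\theta\}$, the processes $X^u$ and $\cY$ have bounded drift and diffusion coefficients on $[t,t+\e]$. Hence $\E_t|E(s)|^q\le K_{S,q}\,\e^{q/2}$ there for all $q\ge1$, and \eqref{gain} is at least $-K_S\e^{3/2}$.

Under the additional assumption, the integrand is at least $(c_S-|E|)|\ell|\ge-K_{S,q}|E|^q$. So \eqref{gain} is at least $-K_{S,q}\,\e^{1+q/2}$ for every $q$.
\end{proof}

\section{Some Proofs}\label{sec:proofs}

We first show how to keep a promise in a thin tube around a given process, whatever actions are taken. We then shrink such a tube to a point at time $T$. Finally, we reduce an arbitrary control to finitely many smooth ones. Throughout, $u$ is an arbitrary history and $X=X^u$.

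\subsection{Keeping a Score}

Since $\f_{y_1}\ge1/L$, the map $\Xi(s,x,y)=(\f(s,x,y),y')$ is a diffeomorphism in $y$. Both $\Xi$ and its inverse are bounded with all derivatives when their last argument is bounded. Define $G$ by
$$G(s,x,u,\Xi,\Xi_x\sigma+\Xi_yz)=\cG^\Xi(s,x,u,y,z).$$
By It\^o's formula, \eqref{promise} is equivalent to
\begin{equation}\label{new}
d\,\Xi(s,X,\cY)=\big[-G(s,X,u,\Xi,\hat z)+\Xi_y\ell\big]ds+\hat z\,dW,\qquad\hat z=\Xi_x\sigma+\Xi_y\cZ.
\end{equation}
The first component of $G$ is $\cG$, and the first row of $\Xi_y$ is $\f_y$. Adding a lateral $\zeta$ to $\cZ$ adds $(0,\zeta')$ to $\hat z$.

A \emph{center} is a solution $(\bar Y,\bar Z,\bar H)$ of \eqref{promise}, with $\bar H$ in place of $\ell$, that is bounded by a constant independent of $u$. It is defined on $[\theta,T']$ for a stopping time $\theta$, or on $[T',T)$. It is \emph{punishable} if there are constants $\kappa,N>0$ such that, at each instant, some lateral $\zeta$ with $|\zeta|\le N$ satisfies
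\begin{equation}\label{punish}
\f_y\bar H+\cG(s,X,u,\bar Y,\bar Z+\zeta)-\cG(s,X,u,\bar Y,\bar Z)\ge2\kappa.
\end{equation}
Under (H3), every center is punishable.

Put $\hat Y=\Xi(s,X,\bar Y)$, $\hat Z=\Xi_x\sigma+\Xi_y\bar Z$, and
$$Q(s,y,z)=\Xi_y(s,X,\bar Y)\bar H+G(s,X,u,\hat Y+y,\hat Z+z)-G(s,X,u,\hat Y,\hat Z).$$
This random function is bounded and Lipschitz on bounded sets of $(y,z)$, with deterministic constants. For a punishable center, choose $\zeta'(s)$ from a fixed fine net, as a Borel function of the current values $(s,X,u,\bar Y,\bar Z,\bar H)$, so that
\begin{equation}\label{Q1}
|\zeta'(s)|\le N,\qquad Q_1\big(s,0,(0,\zeta'(s))\big)\ge\kappa.
\end{equation}

The cross-section of the tube is $\{\Phi\le1\}$, where
$$\Phi(r)=r_1^2+|r'|^4,\qquad r\in\R^m.$$
The exponent $4$ makes the curvature vanish at the point of highest cost. On the shell $\cS=\{1\le\Phi\le2\}$,
\begin{equation}\label{shell}
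|r|\le2,\qquad\Phi_r(r)\,r\ge2,\qquad1\le|\Phi_r(r)|\le8.
\end{equation}
Let $\vartheta(r)=\min\{1,(2\Phi(r)-1)^+\}$ and $\chi(r)=\min\{1,(4r_1-1)^+\}$. With a deterministic function $\Lambda\ge0$ to be chosen, define
$$w(s,r)=\vartheta(r)\chi(r)\begin{pmatrix}-2|r'|^2\,r'^\top\zeta'(s)/r_1\\ \zeta'(s)\end{pmatrix},\qquad
k(s,r)=\vartheta(r)\begin{pmatrix}\kappa/4+\Lambda(s)\,r_1^-\\-\Lambda(s)\,r'\end{pmatrix}.$$
The first row of $w$ is chosen so that $\Phi_r\,w=0$.

Let $\rho$ be a positive deterministic $C^1$ function. Let $I(s)=1$ if $u(s)$ differs from the action recommended at time $s$, and $I(s)=0$ otherwise. The \emph{score} $R$ and the promise $\cY$ are defined by
\begin{equation}\label{score}
\left\{\begin{aligned}
&d(\rho R)=\big[-Q\big(s,\rho R,I\,w(s,R)\big)+I\,k(s,R)\big]ds+I\,w(s,R)\,dW,\\
&\Xi(s,X,\cY)=\hat Y+\rho R.
\end{aligned}\right.
\end{equation}
In the coefficients we replace $R$ by its projection on the convex set $\{\Phi\le2\}$. For given $I$, this is a Lipschitz equation on $[0,S]$ for each $S<T$.

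Since $\Phi_rw=0$, the process $\Phi(R)$ has no martingale part while $\Phi(R)\le2$. It satisfies $\rho\,\frac d{ds}\Phi(R)=\cA^I(s,R)$, where
\begin{align*}
\cA^0(s,r)&=-\Phi_r\big[Q(s,\rho r,0)+\dot\rho\,r\big],\\
\cA^1(s,r)&=-\Phi_r\big[Q(s,\rho r,w)+\dot\rho\,r-k\big]+\frac1{2\rho}\sum_j\Phi_{rr}[w^j,w^j].
\end{align*}

\begin{lemma}\label{lem:score}
For a punishable center there is $\beta_0\in(0,1]$ such that, if $\rho+|\dot\rho|\le\beta_0$, a locally bounded $\Lambda$ on $[0,T)$ can be chosen with the following property. Suppose that $\Phi(R)\le1/4$ initially, and that
\begin{equation}\label{obey}
\cA^0(s,R(s))\le0\qquad\text{whenever }I(s)=0\text{ and }R(s)\in\cS.
\end{equation}
Then:
\begin{enumerate}[\rm(i)]
\item $\Phi(R)\le1$ throughout, and $|\cY-\bar Y|\le K\rho$, with $K$ independent of $\rho$.
\item $\cY$ solves \eqref{promise} with $\cZ$ bounded, and $\ell=0$ when $I=0$. On $[0,S]$, $\ell$ is bounded and $\f_y\ell\ge c_S|\ell|$.
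\item $\ell=0$ for a deterministic positive time after the start.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\Lambda$ can be chosen so that $\cA^1\le0$ on $\cS$. On $\cS$ we have $\vartheta=1$, and
$$\cA^1(s,r)=\cA^*(s,r)-\Lambda(s)\big(2(r_1^-)^2+4|r'|^4\big),$$
where $\cA^*$ does not involve $\Lambda$. The factor multiplying $\Lambda$ vanishes on $\cS$ only on the segment $\cS_0=\{r'=0,\ 1\le r_1\le\sqrt2\}$.

On $\cS_0$ we have $w=(0,\zeta')$ and $\Phi_{r'r'}=0$, so the second-order term in $\cA^1$ vanishes. By \eqref{Q1},
$$\cA^*=-2r_1\Big[Q_1\big(s,\rho r,(0,\zeta')\big)+\dot\rho\,r_1-\frac\kappa4\Big]\le-2r_1\Big[\frac{3\kappa}4-K\beta_0\Big]\le-\kappa\qquad\text{on }\cS_0,$$
provided that $K\beta_0\le\kappa/4$. For $s\le S<T$, the function $\cA^*$ is bounded and Lipschitz in $r$, with deterministic constants. So it is nonpositive in a deterministic neighborhood of $\cS_0$. On the rest of $\cS$ the factor multiplying $\Lambda$ has a positive lower bound, and a large $\Lambda$ gives $\cA^1\le0$. This proves the claim.

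By the claim and \eqref{obey}, $\Phi(R)$ is nonincreasing while it lies in $[1,2]$. This gives (i).

Adding the equations for $\hat Y$ and $\rho R$ gives \eqref{new}, with $\hat z=\hat Z+Iw$ and $\Xi_y\ell=Ik$. In particular, $\f_y\ell=Ik_1$. Since $k_1\ge\vartheta\kappa/4$ and $|k|\le\vartheta(\kappa/4+2\Lambda)$, assertion (ii) follows.

Finally, $w=k=0$ while $\Phi(R)\le1/2$. During that time $R$ moves with bounded speed on $[0,(T+T')/2]$, which gives (iii).
\end{proof}

\noindent{\bf Following a plan.} Suppose that a punishable center on $[\theta,T']$ has $\bar H=0$ whenever the recommended action is taken. Then $|Q(s,y,0)|\le K_1|y|$ for $I=0$ and $|y|\le2$. Take
\begin{equation}\label{rho1}
\rho(s)=\beta_1e^{M(s-T')},\qquad M=8K_1,\qquad R(\theta)=0.
\end{equation}
By \eqref{shell}, $\cA^0\le\rho(16K_1-2M)=0$ on $\cS$ when $I=0$. So Lemma \ref{lem:score} applies for all small $\beta_1$, and $|\cY-\bar Y|$ can be made as small as we wish.

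\subsection{Settling the Score}

The function $\BH_T$ is bounded and uniformly Lipschitz in $x$. Comparing support functions, we see that a ball of radius $\delta$ in $\conv\BH_T(\bar x,U)$ gives a concentric ball of radius $\delta/2$ in $\conv\BH_T(x,U)$ for all $x$ near $\bar x$. Glue the centers of these balls over a fine lattice with a periodic smooth partition of unity. By (H2) and convexity, we obtain $\bar c\in C_b^\infty$ with
\begin{equation}\label{cbar}
B(\bar c(x),\delta/2)\subset\conv\BH_T(x,U),\qquad x\in\R^n.
\end{equation}

\begin{lemma}\label{lem:settle}
Let $c\in C_b^\infty$ and $\delta'>0$ satisfy $B(c(x),\delta')\subset\conv\BH_T(x,U)$ for all $x$. Put $\Theta=h+(T-s)c$ and $\bar h=\Theta(T',\cdot)$, with $T'$ close enough to $T$. Suppose that the center $(\Theta,\Theta_x\sigma,\BH^\Theta)$, evaluated along $(s,X,u)$, is punishable on $[T',T)$.

Then there is $\rho_0>0$ such that every promise with $|\cY(T')-\bar h(X(T'))|\le\rho_0$ can be continued to $[T',T)$, with the properties in Lemma \ref{lem:score} and with $\cY(T-)=h(X(T))$. The recommended action is constant between stopping times that increase to $T$.
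\end{lemma}

\begin{proof}
We have $\BH^\Theta(s,x,a)=\BH_T(x,a)-c(x)+O(T-s)$, uniformly. Let $T'$ be so close to $T$ that the error is at most $\delta'/2$ on $[T',T]$. Consider
$$F(s,x,r,a)=\Phi_r(r)\,\Xi_y(s,x,\Theta)\,\BH^\Theta(s,x,a),$$
which is Lipschitz on $[T',T]\times\R^n\times\{\Phi\le2\}\times U$. Since $\Xi_y$ has a bounded inverse, there is $\delta_1>0$ with $\max_aF\ge\delta_1|\Phi_r(r)|$.

Choose a Borel function $a(s,x,r)$, with finitely many values in $U$, that attains this maximum up to $\delta_1/4$. By Lipschitz continuity and \eqref{shell}, there is $\delta_2>0$ such that
\begin{equation}\label{hyst}
F\big(s,x,r,a(\bar s,\bar x,\bar r)\big)\ge\delta_1/2\qquad\text{if }r\in\cS\text{ and }|(s,x,r)-(\bar s,\bar x,\bar r)|\le\delta_2.
\end{equation}

Take $\rho(s)=\beta_2(T-s)$, and let $R(T')$ be determined by $\cY(T')$ through \eqref{score}. Starting from $\tau_0=T'$, recommend the action $a(\tau_i,X(\tau_i),R(\tau_i))$ and solve \eqref{score} until the first time $\tau_{i+1}\le T$ at which $(s,X,R)$ has moved by $\delta_2$ or the horizon is reached. On $[T',S]$ the drift and diffusion coefficients of $(X,R)$ are bounded, so this process has a left limit at $S\wedge\sup_i\tau_i$. Hence the $\tau_i$ cannot accumulate before $T$.

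When $I=0$ and $R\in\cS$, \eqref{hyst} gives
$$\cA^0\le-\delta_1/2+K(\rho+|\dot\rho|).$$
Fix $\beta_2$ so small that this is nonpositive and $\rho+|\dot\rho|\le\beta_0$. Then choose $\rho_0$ so small that $\Phi(R(T'))\le1/4$. Lemma \ref{lem:score} applies, and $\cY(T-)=h(X(T))$ because $\rho(T)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:IR}}

It suffices to treat $T'$ close to $T$. Let $\Theta^\alpha$ be the value of $\alpha$ on $[0,T]$. For $\lambda\in(0,1)$ put
$$c(x)=(1-\lambda)\BH_T(x,\alpha(T,x))+\lambda\bar c(x).$$
By \eqref{cbar}, this function satisfies the assumption of Lemma \ref{lem:settle} with $\delta'=\lambda\delta/2$. Let $\Theta=h+(T-s)c$ on $[T',T]$. On $[0,T']$, let $\Theta$ be the value of $\alpha$ with terminal function $\bar h$.

As $T'\uparrow T$, we have $\Theta\to\Theta^\alpha$ uniformly, by stability of BSDEs. The third $x$-derivatives stay bounded by Lemma \ref{lem:FK}. By interpolation, the first two $x$-derivatives also converge uniformly. The equation then gives $\Theta_s-\Theta_s^\alpha=o(1)$ on $[0,T']$. On $[T',T]$,
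$$\Theta_s-\Theta_s^\alpha=-c+\BH_T(x,\alpha(T,x))+o(1)=O(\lambda)+o(1).$$
Fix a small $\lambda$, and then $T'$ close to $T$. The strict inequality \eqref{IR} persists for $\Theta$, with the same $\zeta'$ and with $\zeta_1$ adjusted to keep $\zeta$ lateral. By \eqref{identity}, the center $(\Theta,\Theta_x\sigma,\BH^\Theta)$ is therefore punishable on both intervals.

On $[0,T']$, recommend $\alpha(s,X(s))$ and keep the score with \eqref{rho1} and $\theta=0$. Take $\beta_1$ so small that $|\cY-\bar Y|\le\rho_0$. On $[T',T]$, use Lemma \ref{lem:settle}. Let $\Psi[u]$ be the resulting recommendation.

By pathwise uniqueness, all processes and stopping times in this construction are nonanticipating in $u$. Given $t$ and $v$, the equation $u=\Psi[u]$ on $[t,T]$ has exactly one solution. Indeed, on $[t,T']$ it is a Lipschitz feedback equation. Afterwards the action on $[\tau_i,\tau_{i+1})$ is fixed at time $\tau_i$, so $u$ is determined by induction on $i$. Thus $\Psi$ is a strategy whose play follows $\alpha$ on $[0,T']$. By Lemmas \ref{lem:score} and \ref{lem:settle}, Theorem \ref{thm:ver} applies with $\theta=0$. \qed

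\subsection{Proof of Theorem \ref{thm:folk}}

An arbitrary control has no smooth value. We use it only as long as the state stays close to its nominal path, and then switch to one of finitely many smooth plans.

A \emph{smooth plan} is a pair of functions $\varsigma\in C_b^\infty(\R;\R^{k\times d})$ and $\alpha\in C_b^\infty(\R^{1+k};U)$, for some $k$. It generates the control $\alpha(P(s))$, where $P=(P^0,P')$ and
$$dP^0=ds,\qquad dP'=\varsigma(P^0)\,dW.$$
With $P(0)=0$, these controls are dense in $\sU$ for the $L^2$ norm. To see this, first approximate by step controls that are continuous functions of finitely many earlier Brownian increments. Replace each increment by the Wiener integral of a smooth function supported in the same interval, and mollify, using the convexity of $U$.

Fix $\bar h\in C_b^\infty$ and $T'<T$. By Lemma \ref{lem:FK} for the forward state $(X,P)$, each smooth plan has a value $\Theta(s,x,p)\in C_b^\infty$ with terminal function $\bar h$ at time $T'$.

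\begin{lemma}\label{lem:net}
For every $\eta>0$ there are finitely many smooth plans, with values $\Theta^j$, that have the following property. If $(X^*,Y^*,Z^*)$ is the state of any control, with $Y^*(T')=\bar h(X^*(T'))$, then almost surely
\begin{equation}\label{net}
\min_j|Y^*(t)-\Theta^j(t,X^*(t),0)|\le\eta,\qquad t\in[0,T'].
\end{equation}
\end{lemma}

\begin{proof}
For $t\le T'$, shift time by $t$ in the coefficients of \eqref{state}. Solve the shifted system on $[0,T'-t]$, with initial state $x$, terminal function $\bar h$ and control $u\in\sU$. Let $F_{t,x}(u)\in\R^m$ be the initial value of its backward component. The functions $F_{t,x}$ are uniformly bounded, and each is continuous on $\sU$.

We claim that this family is totally bounded for the supremum norm on $\sU$. Take a sequence $(t_i,x_i)$. By the Arzel\`a--Ascoli theorem, along a subsequence, $t_i$ converges and the data translated by $(t_i,x_i)$ converge locally uniformly. All moments of $\sup_s|X(s)-x_i|$ and of $\int|Z|^2ds$ are bounded uniformly in $i$ and $u$, and the data have at most linear growth in $z$. Hence the set where $X-x_i$ or $Z$ is large contributes uniformly little to the usual $L^2$ stability estimates. The difference of the horizons contributes $O(|t_i-t_{i'}|)$, as in \eqref{K0}. These estimates show that $F_{t_i,x_i}$ is uniformly Cauchy on $\sU$, which proves the claim.

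Take a finite $\eta/4$-net of the family. Together, its members map $\sU$ continuously into a bounded subset of a Euclidean space. By density, the images of finitely many controls $u_j$ generated by smooth plans form an $\eta/2$-net of the range. Hence
$$\min_j|F_{t,x}(u)-F_{t,x}(u_j)|\le\eta\qquad\text{for all }(t,x,u).$$

The equation for $P$ is autonomous. So the value of any smooth plan satisfies $\Theta(t,x,p)=F_{t,x}(u^p)$, where $u^p$ is the control generated from $P(0)=p$. In particular, $\Theta^j(t,x,0)=F_{t,x}(u_j)$. For a control generated by a smooth plan we have $Y^*(t)=\Theta(t,X^*(t),P(t))$, and \eqref{net} follows. The general case follows by density and stability.
\end{proof}

We now fix $u^*\in\sU$, and we may assume that $T'$ is close to $T$. Apply Lemma \ref{lem:settle} with $c=\bar c$, which is possible by (H3). It gives $\bar h$ and $\rho_0$. Apply Lemma \ref{lem:net} with $\eta=\rho_0e^{-LT}/4$. Let $(X^*,Y^*,Z^*)$ be the state of $u^*$ with terminal condition $\bar h(X^*(T'))$, and put
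$$\eta_1=\eta\Big/\Big(1+\max_j\|\Theta^j_x\|_\infty\Big).$$
For a history $u$, the recommendation and the promise are defined in three stages.

\medskip
\noindent{\bf Stage 1.} Recommend $u^*$, and solve forward in time
$$d\cY=-g(s,X,u,\cY,Z^*)\,ds+Z^*dW,\qquad\cY(0)=Y^*(0).$$
Thus $\ell=0$, whatever the actions are. The stage ends at
$$\theta=T'\wedge\inf\big\{s\bigm||X(s)-X^*(s)|+|\cY(s)-Y^*(s)|\ge\eta_1\big\}.$$
By \eqref{net}, there is a least index $j$, which is $\mathcal F_\theta$-measurable, such that
$$|\cY(\theta)-\Theta^j(\theta,X(\theta),0)|\le2\eta.$$

\noindent{\bf Stage 2.} On $[\theta,T']$, run the process $P$ of the $j$-th plan from $P(\theta)=0$, and recommend $\alpha_j(P)$. Write $\Theta^j$ for $\Theta^j(s,X,P)$. By It\^o's formula,
$$d\Theta^j=\big[-g(s,X,u,\Theta^j,\bar Z)+\bar H\big]ds+\bar Z\,dW.$$
Here $\bar Z$ and $\bar H$ are bounded, because there are only finitely many plans, and $\bar H=0$ whenever $u=\alpha_j(P)$. Let $D$ solve
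$$\dot D=g(s,X,u,\Theta^j,\bar Z)-g(s,X,u,\Theta^j+D,\bar Z),\qquad D(\theta)=\cY(\theta)-\Theta^j(\theta,X(\theta),0).$$
By Gronwall's inequality, $|D|\le2\eta e^{LT}=\rho_0/2$.

With $\bar Y=\Theta^j+D$, the triple $(\bar Y,\bar Z,\bar H)$ is a center that starts at $\cY(\theta)$. It is punishable by (H3). Keep the score with \eqref{rho1}, taking $\beta_1$ so small that $|\cY-\bar Y|\le\rho_0/2$. Since $\Theta^j(T',x,p)=\bar h(x)$, we get
$$|\cY(T')-\bar h(X(T'))|\le\rho_0.$$

\noindent{\bf Stage 3.} On $[T',T]$, use Lemma \ref{lem:settle}.

\medskip
Let $\Psi[u]$ be the resulting recommendation. The construction is nonanticipating. Between consecutive times in the list $0,\theta,\tau_0,\tau_1,\dots$, the recommendation does not depend on the actions taken since the earlier of the two. By induction over these times, $v\oplus_t\Psi$ exists and is unique. So $\Psi$ is a strategy.

Along its play, $u=u^*$ on $[0,\theta]$, and hence $X=X^*$ and $\cY=Y^*$ there. It follows that $\theta=T'$. The play therefore equals $u^*$ on $[0,T']$.

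It remains to check the assumptions of Theorem \ref{thm:ver}. Conditions (a) and (b), and the inequality $\f_y\ell\ge c_S|\ell|$, are clear in Stage 1 and follow from Lemma \ref{lem:score} in the other two stages. The process $\cZ$ equals $Z^*$ before $\theta$ and is bounded after $\theta$. By Lemma \ref{lem:score}(iii), there is $\e_1>0$ such that $\ell=0$ during the first $\e_1$ units of time of Stages 2 and 3. As $\theta\le T'$, we have $\ell=0$ up to time $\theta+\e_1$, which is (c). Hence $\Psi$ is an equilibrium with the asserted modulus. \qed

\subsection{Proof of Theorem \ref{thm:ceiling}}

Fix $v$ and $t<S<T$, and put $j(s)=J(s;v\oplus_s\Psi)$. Let $\mathcal E_{s,s'}[\xi]$ be the value at time $s$ of the scalar BSDE with generator $\bar g(\cdot,X^v,v,\cdot,\cdot)$ and terminal value $\xi$ at time $s'$. By the comparison theorem for Lipschitz BSDEs \cite{EPQ}, this operator is monotone, and $\mathcal E_{s,s'}[\xi+a]\le\mathcal E_{s,s'}[\xi]+ae^{K(s'-s)}$ for constants $a\ge0$.

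Divide $[t,S]$ by points $t_i$ into intervals of length $\e$. On $[t_i,t_{i+1}]$, the control $v\oplus_{t_{i+1}}\Psi$ equals $v$, and its cost process ends at $j(t_{i+1})$. By \eqref{K0}, \eqref{dJ} and \eqref{dom}, this process is a subsolution of the scalar BSDE. Comparison and \eqref{eq} give
$$j(t_i)\le J(t_i;v\oplus_{t_{i+1}}\Psi)+\e\,\omega_S(\e)\le\mathcal E_{t_i,t_{i+1}}[j(t_{i+1})]+\e\,\omega_S(\e).$$
Iterating, we obtain $j(t)\le\mathcal E_{t,S}[j(S)]+Te^{KT}\omega_S(\e)$. Let $\e\to0$.

By \eqref{K0}, both $j(S)$ and $\bar J(S;v)$ converge in $L^2$ to $J(T;v)$ as $S\uparrow T$. Since $\bar J(t;v)=\mathcal E_{t,S}[\bar J(S;v)]$, we conclude that $j(t)\le\bar J(t;v)$. The assertion about sustainable controls follows from \eqref{tail}. \qed

\subsection{Proof of Proposition \ref{prop:pareto}}

Regard $r$ as a constant component of the forward state. By Lemma \ref{lem:FK}, the value $\Theta^r$ of $\alpha^r$ is smooth in $(s,x,r)$, with bounded derivatives, for small $|r|$. We have $\Theta^0=\Theta$, and $\Theta^r(T,\cdot)=h$ for all $r$. So $\Theta^r-\Theta$ and its $x$-derivatives are $O(r(T-s))$.

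The first-order condition at $\bar\alpha$ gives $\partial_u\BH_2^\Theta=-e^\top$. Hence, at $u=\alpha^r$,
$$\partial_u\BH_1^{\Theta^r}=e^\top+O(r(T-s)),\qquad\partial_u\BH_2^{\Theta^r}=-e^\top+O(r(T-s)).$$
Differentiate the equation for $\Theta^r$ in $r$ and apply the linear Feynman--Kac formula. For $V^r=\Theta_1^r+\Theta_2^r$ and small $r\ge0$, we find
\begin{align*}
\partial_rV^r(t,x)&=-\E\int_t^T(T-s)\Big[\big(\exp(-\lambda_1(s-t))-\exp(-\lambda_2(s-t))\big)|e|^2+O(r(T-s))\Big]ds\\
&\le-c\,(T-t)^3,
\end{align*}
with $c>0$. This proves the strict improvement.

For a history $u$, let $R(0)=r$ and
$$\dot R=-M(T-s)^{-3}\,|u-\alpha^R(s,X)|$$
until $R$ reaches $0$, where it then stays. Put $\Psi[u]=\alpha^R(s,X)$ and $\cY=\Theta^R(s,X)$. Obedience freezes $R$, so $\Psi$ is a strategy, and its play is generated by $\alpha^r$.

Equation \eqref{promise} holds with $\cZ$ bounded and $\ell=\BH^{\Theta^R}(s,X,u)+\partial_r\Theta^R\,\dot R$, which vanishes under obedience. While $R>0$,
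$$\f_y\ell\ge(cM-K)\,|u-\alpha^R(s,X)|\ge0$$
if $M$ is large. When $R=0$, the inequality $\f_y\ell\ge0$ is the equilibrium HJB condition. Theorem \ref{thm:ver} applies with $\theta=0$. \qed

\end{document}
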